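# Exact Solutions with a Soliton Passing through a Counter-Propagating Hexagonal Lattice on a Falling Film

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-dimensional dissipative-dispersive equation of a vertically falling film has solutions made of two mutually penetrating patterns, a type of motion previously observed in simulations. On suitable, arbitrarily large periodic domains, and for every sufficiently small dissipation parameter $\epsilon$, a soliton of order-one height moves downstream through a lattice of height of order $\epsilon$ that moves upstream. The collisions continue forever and are exactly elastic. The lattice is asymptotically hexagonal, and its shape and amplitude are found in closed form.

---

Extended systems far from equilibrium often organize themselves into localized pulses or periodic patterns [1]. Indireshkumar and Frenkel [2] found numerically that a falling film can do both in the same place. Their simulations show large *bulges* travelling one way and a lattice of small *bumps* travelling the other way, each structure surviving its collisions with those of the other kind. The bump amplitude was proportional to the dissipation parameter, whereas the bulge amplitude and both speeds were independent of it. Here we construct exact solutions with these properties and identify the resonance responsible for the bump amplitude.

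The film equation [2,3] is

$$
\eta_t+\eta\eta_z+\nabla^2\eta_z+\epsilon\,\mathcal D\eta=0,\qquad \mathcal D=\partial_z^2+\nabla^4, \tag{1}
$$

where $z$ and $y$ are the streamwise and spanwise coordinates. Its pulses and their formations have been studied by computation and formal asymptotics [4,5], and its attractors by extensive simulation [6]. Rigorous work covers the Cauchy problem and attractors for equations of this type [7], and 1D travelling waves at small $\epsilon$ [8]. Small 2D travelling patterns have been approached by local bifurcation theory [9]. To our knowledge, no solution of Eq. (1) containing both bulges and bumps has been proved to exist.

Let $Q$ be the positive radial decaying solution of $\nabla^2Q-Q+Q^2/2=0$ in the plane. It is known [10] that $Q$ and its derivatives are $O(e^{-\sqrt{x^2+y^2}})$, and that the $L^2$ kernel of $1-\nabla^2-Q$ is spanned by $Q_x$ and $Q_y$. The energy balance of Refs. [4,11] selects the speed

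$$
c_*=\int Q_x^2\Big/\int(\nabla^2Q)^2 . \tag{2}
$$

Our result is the following.

*Let $a\in(\frac12,1)$ lie outside a certain countable set. There are rectangular periodicity cells $\mathcal C_N$, with both sides tending to infinity as $N\to\infty$, and numbers $\epsilon_N>0$ with the following property. For every $0<\epsilon<\epsilon_N$, Eq. (1) has a smooth zero-mean solution that depends only on $y$, $x=z-ct$ and $\theta=\omega t$, is $2\pi$-periodic in $\theta$, and satisfies*

$$
\begin{gathered}
\eta=U(x,y)+\epsilon U_1(x,y)+\epsilon\, b(x,y,\theta)+O(\epsilon^2),\\
c=c_N+O(\epsilon^2),\qquad \omega=\omega_N+O(\epsilon).
\end{gathered} \tag{3}
$$

*The remainder in $\eta$ is measured in $H^1(\mathcal C_N)$, uniformly in $\theta$, and the error constants may depend on $N$. The functions $U,U_1,b$ do not depend on $\epsilon$, and $b$ has zero $\theta$-average. As $N\to\infty$:*

*(a) $c_N\to c_*$, and $U-c_*Q(\sqrt{c_*}\,x,\sqrt{c_*}\,y)\to0$ uniformly in the cell.*

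*(b) $U_1$ and $b$ stay uniformly bounded, and the mean squares over the cell of $U_1$ and $b-b_{\rm hex}$ tend to zero. Here*

$$
b_{\rm hex}=a\sqrt{8(4a^2-1)(1-a^2)}\,\cos(l_Ny)\cos\psi-a(4a^2-1)\sin2\psi, \tag{4}
$$

*with $\psi=k_Nx+\theta$, $k_N\to a/2$, $l_N\to\sqrt3\,a/2$ and $c_N-\omega_N/k_N\to-a^2$.*

*(c) The integral of $b^2$ over $\theta$ and over a fixed disc centered at the bulge stays bounded away from zero.*

Since $\psi=k_N[z-(c-\omega/k_N)t]$, the lattice moves with velocity close to $-a^2$, while the bulge moves with velocity close to $c_*>0$. By (c), the bumps do enter the bulge region. After each period $2\pi/\omega$, the surface seen from the bulge is restored exactly.

The hexagonal geometry has a simple cause. Suppose that on a fixed periodic domain there are travelling waves $\epsilon b_\epsilon(y,z-c_\epsilon t)$ of zero streamwise mean, with $b_\epsilon\to b\ne0$ in $L^2$. At a wavevector $\xi=(k,l)$, Eq. (1) reads

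$$
-ik(c_\epsilon+|\xi|^2)\,\widehat{b_\epsilon}+\epsilon\Big[(|\xi|^4-k^2)\,\widehat{b_\epsilon}+\tfrac{ik}2\,\widehat{b_\epsilon^2}\Big]=0 .
$$

All wavevectors of $b$ therefore have the same length $a$, and $c_\epsilon\to-a^2$. This is the Helmholtz approximation of Ref. [2]. Dividing by $\epsilon\widehat{b_\epsilon}$ and taking real parts gives, in the limit, $a^4-k^2=\frac k2\operatorname{Im}(\widehat{b^2}/\widehat b)$. Hence each wavevector of $b$ is either exactly neutral or the sum of two others, with which it forms an equilateral triangle. The product of two sines suggested in Ref. [2] contains no such triangle, whereas the pattern (4) does.

The proof constructs the bulge at $\epsilon=0$, tunes the cell so that the triangle stays resonant in the presence of the bulge, and then restores the dissipation. All functions are even in $y$. The cell $\mathcal C$ is $|x|<\ell/2$, $|y|<\pi p$. We write $r=|x|+|y|$ and $\langle f,g\rangle=\int f\bar g$, and we let $P$ subtract the streamwise average. Until $N$ is fixed in the last stage, constants do not depend on the cell.

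We begin with the bulge, in units in which its speed is $1$. *For large $\ell$ and $p$ there is a smooth periodic function $W$, even in $x$ and continuous in $(\ell,p)$, such that, with $w(y)$ its streamwise average and $U=W-w$,*

$$
(1-\nabla^2)U=P(U^2/2),\qquad |\partial^\gamma W|\le C_\gamma e^{-r/2}\ \text{ in }\mathcal C. \tag{5}
$$

*Moreover, $W-Q\to0$ uniformly in $\mathcal C$, with all derivatives, as $\ell,p\to\infty$.*

To see this, take continuous functions $f$ on the plane, even in both variables, with norm $\sup e^{r/2}|f|$. Let $W$ be the sum of the translates of $f$ by all periods, and consider

$$
f=(1-\nabla^2)^{-1}\big[\mathbf 1_{\mathcal C}\,(W^2/2-Ww)\big].
$$

In $\mathcal C$ we have $|W|\le C\|f\|e^{-r/2}$ and $|w|\le C\|f\|/\ell$, while $W-f=o(1)\|f\|$ uniformly. The quadratic map on the right thus converges in norm to $(1-\nabla^2)^{-1}f^2/2$. The linearization of the limiting equation at $Q$ is the identity plus a compact operator, and it is injective on even functions. The contraction principle gives a solution $f\to Q$ that is continuous in the periods. Summing over translates yields $(1-\nabla^2)W=(U^2-w^2)/2$, and applying $P$ gives Eq. (5). The derivative bounds follow from local elliptic estimates.

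On functions of zero streamwise mean, put $\mathcal L=P(1-\nabla^2-U)$. Then $\mathcal LU_x=0$, and

$$
\|f\|_{H^2}\le C\|\mathcal Lf\|_{L^2}\qquad\text{if }\langle f,U_x\rangle=0 . \tag{6}
$$

Otherwise, on a sequence of growing cells, there would be such $f$ with unit $H^2$ norm and $\mathcal Lf\to0$. Streamwise averages of functions bounded in $L^2$ tend to zero locally. Any local limit of $f$ thus lies in the kernel of $1-\nabla^2-Q$. It is even in $y$ and orthogonal to $Q_x$, so it vanishes. Then $Uf\to0$ in $L^2$, which forces $f\to0$ in $H^2$, a contradiction.

We turn to the bumps. A linear wave $\phi e^{ij\Omega t}$ on the background $U$ satisfies

$$
\partial_x\mathcal L\phi=ij\Omega\phi . \tag{7}
$$

Put $\alpha=a/\sqrt{c_*}$ and $\Omega_0=\alpha(1+\alpha^2)/2$. *Except for countably many $\alpha$, there are cells $\mathcal C_N$, with $N/p\to\sqrt3\alpha/2$ and $\alpha\ell/4\pi$ an integer tending to infinity, and frequencies $\Omega\to\Omega_0$, with the following properties. For each fixed $j\ge3$ and large $N$, Eq. (7) has only the zero solution. For $j=1,2$ its solutions are the multiples of one function $\phi_j$, each derivative of which is bounded uniformly in $N$. The differences*

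$$
\phi_1-\cos(Ny/p)\,e^{i\alpha x/2},\qquad \phi_2-e^{i\alpha x} \tag{8}
$$

*tend to zero in mean square, as do all their derivatives.*

This does not follow from ordinary perturbation theory. The spacing of the free frequencies and their coupling by the bulge are both of the order of the inverse area. Eigenfunctions concentrated on a few wavevectors are known for a point scatterer on a torus [12]. Here we need two of them in exact resonance, and we obtain them by an arithmetic choice of the cell.

Start from $p=2N/(\sqrt3\alpha)$ and $\ell=4\pi M/\alpha$, with $M$ an integer. A free wave of frequency $j\Omega_0$ and spanwise wavenumber $n/p$ has streamwise wavenumber $\alpha\kappa_{jn}/2$, where $\kappa_{jn}$ is the positive root of

$$
\kappa\,[1+\tau(s^2+\kappa^2/4)]=j(1+\tau),\qquad \tau=\alpha^2,\quad s=\frac{\sqrt3\,n}{2N}. \tag{9}
$$

We call $(j,n)$ a channel. The two *lattice channels* have $\kappa_{1N}=1$ and $\kappa_{20}=2$.

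*Except for countably many $\tau$, the number $1$ and the $\kappa_{jn}$ of all other channels are rationally independent, for every $N$.* Indeed, with $\zeta=\kappa-j$, Eq. (9) becomes

$$
-\frac1\tau=R(\zeta)=\frac{\zeta^2}4+\frac{3j\zeta}4+\frac{3j^2}4+s^2+\frac{j(j^2/4+s^2-1)}{\zeta}.
$$

The last coefficient vanishes only in the lattice channels. In any other channel, $R$ has one double and one simple pole. Then $\mathbb C(\kappa)$ is a non-normal cubic extension of $\mathbb C(\tau)$, and its Galois closure has group $S_3$. The three roots of Eq. (9) sum to zero, so they span a two-dimensional irreducible representation of the absolute Galois group of $\mathbb C(\tau)$.

If two channels gave isomorphic representations, their splitting fields would coincide and their cubic fields would be conjugate. Their functions $R$ would then differ by a Möbius substitution. This must fix both poles, so it has the form $\zeta\mapsto\lambda\zeta$. Comparing coefficients gives $\lambda=1$ and equal values of $j$ and $s$.

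Nonzero vectors from pairwise nonisomorphic irreducible representations are linearly independent. Every nontrivial integer combination of $1$ and the $\kappa_{jn}$ is therefore a nonzero algebraic function of $\tau$, with finitely many zeros. There are countably many combinations, which proves the assertion.

Fix a nonexceptional $\tau$, and let $\|\cdot\|_{\mathbb Z}$ be the distance to the integers. For each large $N$ there are arbitrarily large $M$ such that every non-lattice channel with $j\le N$ satisfies

$$
\begin{aligned}
&\|M\kappa_{jn}-\tfrac12\|_{\mathbb Z}\le 1/N &&(n\le N^2),\\
&\|M\kappa_{jn}\|_{\mathbb Z}\ge s^{-2}\quad\text{or}\quad M\kappa_{jn}\le\tfrac12 &&(n>N^2).
\end{aligned} \tag{10}
$$

By Weyl's equidistribution theorem, the conditions with $n\le n_1$ hold on a set of $M$ of positive density. Since $\prod_{n>N^2}(1-2s^{-2})>0$, this density has a positive lower bound independent of $n_1$.

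To treat the remaining channels, let $M$ range over $[M_0,2M_0]$. A channel with $n>n_1$ can violate Eq. (10) only if $M_0\kappa>1/4$. The number of violating $M$ is then at most

$$
(M_0\kappa+2)(2s^{-2}/\kappa+1)\le 9M_0(2s^{-2}+\kappa).
$$

As $\kappa\le j(1+\tau)/(\tau s^2)$, the sum over these channels is an arbitrarily small fraction of $M_0$ when $n_1$ is large. This proves Eq. (10).

We now keep $\ell$ fixed and allow the small adjustments

$$
\Omega=\Omega_0+\delta_1/\ell,\qquad N/p=\sqrt3\alpha/2+\delta_2/\ell,\qquad |\delta_i|\le N^{-1/2}.
$$

Let $\lambda_n$ and $e_n(y)$ be the eigenvalues and real orthonormal even eigenfunctions of $-\partial_y^2+w$. Both the supremum and the $L^1$ norm of $w$ are $O(1/\ell)$, and the unperturbed gaps are at least $p^{-2}$. For $\ell\ge p^3$, perturbation theory therefore gives $\lambda_n=(n/p)^2+O(1/(p\ell))$, uniformly in $n$. We also take $M$ so large that, for $n\le N^2$, the $e_n$ are within $N^{-3}$ of the normalized cosines in $C^N$.

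Put $h=W\phi$ and $\hat k=-i\partial_x$, and expand $\phi$ and $h$ in the $e_n$. For the components $\phi^{(n)}(x)$ and $h^{(n)}(x)$, Eq. (7) becomes

$$
[\hat k(1+\lambda_n+\hat k^2)-j\Omega]\,\phi^{(n)}=\hat k\,h^{(n)} .
$$

Let $q_n>0$ be the real root of the cubic on the left, and put $Z_n^2=1+\lambda_n+q_n^2$. Then

$$
\frac{k}{k(1+\lambda_n+k^2)-j\Omega}=\frac{\rho_n}{k-q_n}+\mu_n(k),
$$

$$
\rho_n=\frac{q_n}{Z_n^2+2q_n^2},\qquad \mu_n(k)=\frac{Z_n^2/(Z_n^2+2q_n^2)-\rho_nk}{k^2+q_nk+Z_n^2}.
$$

These expressions give

$$
\rho_n\le\min\Big\{\frac1{Z_n},\frac{j\Omega}{(1+\lambda_n)^2}\Big\},\qquad |\mu_n(k)|\le\frac{C}{Z_n\sqrt{Z_n^2+k^2}} . \tag{11}
$$

Consequently $\phi^{(n)}=\mu_n(\hat k)h^{(n)}+u_n$, where $(\hat k-q_n)u_n=\rho_nh^{(n)}$. Explicitly,

$$
u_n=\beta_ne^{iq_nx}+\frac{i\rho_n}2\int_{-\ell/2}^{\ell/2}\operatorname{sgn}(x-x')\,e^{iq_n(x-x')}h^{(n)}(x')\,dx' . \tag{12}
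$$

With $\vartheta_n=q_n\ell/2$, this function is periodic exactly when

$$
\beta_n\sin\vartheta_n+\frac{\rho_n}2\cos\vartheta_n\int e^{-iq_nx}h^{(n)}\,dx=0 . \tag{13}
$$

From now on constants may depend on $j$. Differentiating the cubic gives $dq=(j\,d\Omega-q\,d\lambda)/(1+\lambda+3q^2)$. Hence

$$
\vartheta_n=\pi M\kappa_{jn}+O\big(N^{-1/2}(1+\lambda_n)^{-1}\big),
$$

and the relative change in $q_n$ is $O(1/\ell)$. It follows from Eqs. (10) and (11) that, in the non-lattice channels,

$$
\frac{\rho_n}{|\sin\vartheta_n|}\le\frac{C}{1+\lambda_n},\qquad \max_{n\le N^2}|\cot\vartheta_n|\to0 . \tag{14}
$$

(When $M\kappa_{jn}\le\frac12$, use $\sin\vartheta_n\ge\vartheta_n/3$.)

Define $G_jh=\sum_n\phi^{(n)}e_n$ by these formulas, taking $\beta_n$ from Eq. (13) in the non-lattice channels and $\beta_n=0$ in the lattice channels. The operator $G_j$ is symmetric, because $\mu_n$ is real and the integral kernels are Hermitian. Put

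$$
\|h\|_d=\sum_{|\gamma|\le d}\|e^{r/8}\partial^\gamma h\|_{L^2(\mathcal C)}.
$$

On every strip $S\subset\mathcal C$ of unit streamwise length and full width,

$$
\|G_jh\|_{H^{d+1}(S)}\le C_d\|h\|_d, \tag{15}
$$

where $h$ is assumed periodic if $d\ge1$. Indeed, the $\mu_n$ part gains one derivative by Eq. (11). For the other part, Eqs. (11)–(14) give $|u_n|\le C(1+\lambda_n)^{-1}\|h^{(n)}\|_{L^1}$. The Cauchy–Schwarz inequality and Parseval's identity give

$$
\sum_n(1+\lambda_n)^d\|h^{(n)}\|_{L^1}^2\le C\|h\|_d^2 .
$$

This bounds the $y$-derivatives. The $x$-derivatives then follow from $(\hat k-q_n)u_n=\rho_nh^{(n)}$, since the $q_n$ are bounded.

Let $Y$ be the space of functions on the plane with $e^{r/8}h\in L^2$, and put $K_N=\mathbf 1_{\mathcal C}WG_j\mathbf 1_{\mathcal C}$. By Eqs. (5) and (15), the $K_N$ are uniformly bounded on $Y$. Moreover, if $h_N$ is bounded in $Y$, then $K_Nh_N$ has a convergent subsequence, since it is bounded locally in $H^1$ and has uniformly small tails.

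Define $G^\infty(\Omega)$ on the whole plane by the same formulas at frequency $\Omega$, using the Fourier transform in $y$, with $\lambda=l^2$ and $\beta=0$. For smooth compactly supported $h$ we have $G_jh\to G^\infty(j\Omega_0)h$ locally in $L^2$. Indeed, channels with large $n/p$ contribute uniformly little by Eq. (15). In the others the cotangent terms disappear by Eq. (14), and what remains is a Riemann sum. Thus $K_N\to K^\infty(j\Omega_0)$ strongly, where $K^\infty=QG^\infty$.

The operator $K^\infty(\Omega)$ is compact. It is analytic near each $\Omega>0$, because the root $q(l,\Omega)$ continues analytically with $|\operatorname{Im}q|<1/16$, uniformly in $l$. Its norm tends to zero as $\Omega\to+\infty$, by Eq. (11) and the inequality $Z\ge\Omega^{1/3}$. By the analytic Fredholm theorem [13], $1-K^\infty(\Omega)$ is invertible except on a discrete set of $\Omega>0$. We discard the countably many $\alpha$ for which some $j\Omega_0$ belongs to this set.

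It follows that $(1-K_N)^{-1}$ is bounded for large $N$, uniformly in $\delta_1,\delta_2$. Otherwise unit vectors with $h_N-K_Nh_N\to0$ would have a subsequence converging to a nonzero fixed point of $K^\infty(j\Omega_0)$.

For $j\ge3$, a solution of Eq. (7) obeys $\phi=G_j(W\phi)$, so it vanishes. For $j=1,2$, put

$$
\Phi_1=\sqrt{\pi p}\,e_Ne^{iq_Nx},\qquad \Phi_2=\sqrt{2\pi p}\,e_0e^{iq_0x},
$$

each with its own value of $j$. Any solution must be a multiple of

$$
\phi_j=\Phi_j+G_jh_j,\qquad h_j=(1-K_N)^{-1}\mathbf 1_{\mathcal C}W\Phi_j . \tag{16}
$$

This function is a solution precisely when Eq. (13) holds in the lattice channel:

$$
\tan\vartheta=-\frac{\rho}{2j\pi p}\langle h_j,\Phi_j\rangle .
$$

The right side is $O(1/N)$ and continuous in $(\delta_1,\delta_2)$. It is real, since $\langle h_j,\Phi_j\rangle=\int W|\phi_j|^2-\langle h_j,G_jh_j\rangle$. Modulo $\pi$, the two phases are

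$$
\frac{\delta_1-\sqrt3\alpha^2\delta_2/2}{2+3\alpha^2}+O(1/N),\qquad \frac{\delta_1}{1+3\alpha^2}+O(1/N).
$$

Their linear part is invertible. Brouwer's fixed-point theorem on the square $|\delta_i|\le N^{-1/2}$ therefore solves both conditions at once.

Now $h_j=W\phi_j$ is periodic. Induction on $d$ in Eq. (15) bounds $\phi_j-\Phi_j$ in every $H^d(S)$, uniformly in $S$ and $N$. Since the strips have width of order $N$, the mean squares of $\phi_j-\Phi_j$ and its derivatives are $O(1/N)$. This proves the assertions about Eqs. (7) and (8).

Equation (16) also keeps $\|W\phi_j\|_Y$ away from zero, because $K_N$ is bounded and $\|\mathbf 1_{\mathcal C}W\Phi_j\|_Y$ stays away from zero. As $\phi_j$ is bounded and $W$ is localized,

$$
\int_{r<r_0}|\phi_j|^2\ge c_0>0 \tag{17}
$$

for some $r_0$ and $c_0$ independent of $N$.

We next bring in the dissipation. Set $c_N=\|U_x\|^2/\|\nabla^2U\|^2$, which tends to $c_*$. Multiply $U$ by $c_N$ and all lengths by $c_N^{-1/2}$, keeping the same notation. Then $\mathcal L=P(c_N-\nabla^2-U)$, the frequency is $\omega_N=c_N^{3/2}\Omega$, and

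$$
\langle\mathcal DU,U\rangle=0 . \tag{18}
$$

All the uniform bounds survive the rescaling. We obtain (a) and the limits of $k_N$, $l_N$ and $\omega_N$ stated in (b).

By Eq. (18), the odd function $g=\partial_x^{-1}\mathcal DU$ is orthogonal to $U_x$. Hence $\mathcal LU_1=g$ has a solution that is odd in $x$. By Eq. (5), $g$ is bounded and decays exponentially in $|y|$. Write $U_1=(c_N-\nabla^2)^{-1}g+U_2$, with $U_2$ orthogonal to $U_x$. Then

$$
\mathcal LU_2=P[U(c_N-\nabla^2)^{-1}g]
$$

is bounded in $L^2$, so $U_2$ is bounded in $H^2$ by Eq. (6). Thus $U_1$ is uniformly bounded and has mean square $O(1/N)$.

Let $V$ be the even solution of $\mathcal LV=-U$. It is bounded in $H^2$ by Eq. (6). Its local limit is $\partial_c[cQ(\sqrt c\,\cdot)]$ at $c=c_*$, by uniqueness of the even solution on the plane. Therefore

$$
2\langle\mathcal DU,V\rangle\to\frac d{dc}\big(c^3\|\nabla^2Q\|^2-c^2\|Q_x\|^2\big)\Big|_{c_*}=c_*\|Q_x\|^2>0 . \tag{19}
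$$

Substitute

$$
\eta=U+\epsilon v,\quad v=U_1+\sigma V+u,\quad c=c_N+\epsilon\sigma,\quad \omega=\omega_N+\epsilon\nu,
$$

where $u$ has zero streamwise mean. Equation (1) becomes, without approximation,

$$
\begin{gathered}
\epsilon^{-1}Tu+\mathcal N(u,\sigma,\nu)=0,\\
T=\omega_N\partial_\theta-\partial_x\mathcal L,\qquad \mathcal N=\mathcal Dv+\nu v_\theta-\sigma v_x+vv_x .
\end{gathered} \tag{20}
$$

On each harmonic $e^{ij\theta}$ the operator $T$ is Fredholm, because $\partial_x\mathcal L$ has compact resolvent on functions of zero streamwise mean. Its cokernel is spanned by $U$ for $j=0$. For $j\ne0$ it consists of the functions $\mathcal L\phi$ with $\phi$ solving Eq. (7). Whenever $\theta$ is present, inner products include an average over it. Integration by parts gives

$$
\langle f_1f_2,U_x\rangle=\langle Tf_1,f_2\rangle+\langle f_1,Tf_2\rangle=0\qquad\text{for real }f_1,f_2\in\ker T. \tag{21}
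$$

We look for the leading term in the form

$$
b=\operatorname{Re}\big(B\phi_1e^{i\theta}+A\phi_2e^{2i\theta}\big),\qquad B>0 .
$$

The expression $\mathcal N(b,0,\nu)$ contains only harmonics $|j|\le4$. It is orthogonal to $U$, since $\langle\mathcal DU_1,U\rangle=\langle U_1^2,U_x\rangle=0$ by parity and $\langle b^2,U_x\rangle=0$ by Eq. (21). Harmonics $3$ and $4$ impose no condition. With $\pi_j(f)=\langle f,\mathcal L\phi_j\rangle/\langle\phi_j,\mathcal L\phi_j\rangle$, the remaining solvability conditions are

$$
(\Gamma_1+i\nu)B+\tfrac12g_1AB=0,\qquad(\Gamma_2+2i\nu)A+\tfrac14g_2B^2=0, \tag{22}
$$

where

$$
\Gamma_j=\pi_j\big(\mathcal D\phi_j+(U_1\phi_j)_x\big),\quad g_1=\pi_1\big((\phi_2\bar\phi_1)_x\big),\quad g_2=\pi_2\big((\phi_1^2)_x\big).
$$

These are the stationary equations of a growing wave coupled to its damped subharmonic, a system familiar from Ref. [14].

To evaluate the coefficients, divide the inner products by the cell area and use Eq. (8). The function $U$ does not contribute in the limit, since its mean square tends to zero. Neither does $U_1$, since $\langle(U_1\phi_j)_x,\mathcal L\phi_j\rangle=ij\omega_N\langle U_1\phi_j,\phi_j\rangle$. Thus

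$$
\Gamma_1\to a^4-a^2/4,\qquad\Gamma_2\to a^4-a^2,\qquad g_1,g_2\to ia/2 .
$$

In the limit, Eq. (22) is equivalent to

$$
A=\frac{4i}a(\Gamma_1+i\nu),\qquad B^2=-\frac{32}{a^2}(\Gamma_1+i\nu)(\Gamma_2+2i\nu).
$$

The imaginary part of the second equation is $(2\Gamma_1+\Gamma_2)\nu=0$. We discard $a^2=1/2$, the only value for which this coefficient vanishes. For the other $a\in(\frac12,1)$ we get the nondegenerate solution

$$
\nu=0,\qquad A=ia(4a^2-1),\qquad B^2=8a^2(4a^2-1)(1-a^2).
$$

For large $N$, the implicit function theorem gives a nondegenerate solution $(A_N,B_N,\nu_N)$ of Eq. (22) converging to this one. It defines $b$. Statement (b) now follows from Eq. (8), and statement (c) from Eq. (17).

It remains to show that this leading term belongs to an exact solution. We first dispose of high harmonics. Put $v_0=U_1+b$ and $\|f\|_{H^3}=\|(1-\nabla^2)^{3/2}f\|$, with norms averaged over $\theta$. Since $U$ is bounded in $C^2$ and $v_0$ in $L^\infty$, integration by parts and interpolation give

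$$
\langle\mathcal Df+(v_0f)_x,\mathcal Lf\rangle\ge\tfrac12\|f\|_{H^3}^2-C\|f\|^2 \tag{23}
$$

for real $f$ of zero streamwise mean, with $C$ independent of $N$. If $Tf=0$ and $f$ contains only harmonics $|j|>J$, then

$$
J\omega_N\|f\|\le\|\partial_x\mathcal Lf\|\le C\|f\|_{H^3}.
$$

We can therefore choose $J\ge4$, independently of $N$, so that the right side of Eq. (23) is positive for every such $f\ne0$. Now fix $N$ so large that Eq. (7) has no nonzero solution for $3\le j\le J$, that $\langle\mathcal DU,V\rangle>0$, and that the solution of Eq. (22) above exists. Constants may henceforth depend on $N$, but not on $\epsilon$.

We work with real functions of zero streamwise mean in the spaces

$$
X=\{f\in L^2_\theta H^3:\ f_\theta\in L^2_\theta H^{-1}\},\qquad X'=L^2_\theta H^{-1}.
$$

The space $X$ embeds continuously in $C_\theta H^1$ and compactly in $L^2_\theta H^2$. In particular, $\mathcal N$ is a bounded quadratic polynomial from $X\times\mathbb R^2$ to $X'$. The linearization of Eq. (20) at $(b,0,\nu_N)$ is

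$$
\mathcal A_\epsilon(f,\sigma',\nu')=\epsilon^{-1}Tf+\mathcal D\tilde f+\nu_Nf_\theta+(v_0\tilde f)_x+\nu'b_\theta-\sigma'v_{0x},
$$

where $\tilde f=f+\sigma'V$. To remove translations in $x$ and $\theta$, we require that $\langle f,U_x\rangle=0$ and that $\pi_1$ of the first harmonic of $f$ be real.

*Under these constraints, $\mathcal A_\epsilon$ has an inverse that is bounded uniformly for small $\epsilon$.* For fixed $\epsilon$, its $f$-part is a compact perturbation of the isomorphism $(\omega_N/\epsilon+\nu_N)\partial_\theta+\nabla^4+1$. We have added two unknowns and two constraints, so the index is zero. It thus suffices to exclude a sequence with $\epsilon\to0$, $\|f\|_X+|\sigma'|+|\nu'|=1$ and $\mathcal A_\epsilon(f,\sigma',\nu')\to0$ in $X'$.

Pair this relation with $\mathcal Lf$. The singular term drops out, because $\langle Tf,\mathcal Lf\rangle=\langle f_\theta,\mathcal Lf\rangle=0$. Equation (23) bounds $f$ in $L^2_\theta H^3$, and the relation itself then bounds $f_\theta$. We obtain

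$$
\|f\|_X\le C(\|f\|+|\sigma'|+|\nu'|)+o(1).
$$

By compactness there is a nonzero limit $(f,\sigma',\nu')$. It satisfies $Tf=0$, and the nonsingular part of $\mathcal A_\epsilon(f,\sigma',\nu')$ is orthogonal to every cokernel function of $T$. In view of the constraints,

$$
f=\operatorname{Re}\big(B'\phi_1e^{i\theta}+A'\phi_2e^{2i\theta}\big)+f^h,
$$

where $B'$ is real and $f^h$ contains only harmonics $|j|>J$.

Testing against $U$ and using Eq. (21) gives

$$
\sigma'\big[\langle\mathcal DU,V\rangle+\langle U_1,U_x-VU_x\rangle\big]=0 .
$$

Differentiating $\mathcal LV=-U$ in $x$ yields $P(U_x-VU_x)=-\mathcal LV_x$. The second term in the bracket is therefore $\langle\partial_x\mathcal LU_1,V\rangle=\langle\mathcal DU,V\rangle$. By Eq. (19), $\sigma'=0$.

Testing against $\mathcal L\phi_je^{ij\theta}$ for $j=1,2$ gives the linearization of Eq. (22). The part $f^h$ does not enter, since $v_0$ has only harmonics $|j|\le2$ and $J\ge4$. Nondegeneracy gives $A'=B'=\nu'=0$.

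Finally, testing against each harmonic of $\mathcal Lf^h$ and summing gives $\langle\mathcal Df^h+(v_0f^h)_x,\mathcal Lf^h\rangle=0$. Hence $f^h=0$ by the choice of $J$. The limit is zero, a contradiction, and the uniform bound is proved.

By the solvability conditions there is a smooth $b_1$ with $Tb_1=-\mathcal N(b,0,\nu_N)$. The triple $(b+\epsilon b_1,0,\nu_N)$ satisfies Eq. (20) with an error $O(\epsilon)$ in $X'$. The equation for a correction $\chi=(f,\sigma',\nu')$ has the form

$$
\mathcal A_\epsilon\chi=O(\epsilon)+O(\epsilon\|\chi\|)+O(\|\chi\|^2),
$$

where the last two terms are linear and quadratic in $\chi$. For small $\epsilon$, the contraction principle gives a solution with $\|\chi\|=O(\epsilon)$. This yields Eq. (3), and parabolic regularity makes $\eta$ smooth. The proof is complete. Since the constrained linearization at the solution is invertible, each solution also persists under sufficiently small changes of the two periods.

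The closest rigorous analogues we know are the modulated pulses of Sandstede and Scheel [15], in which a 1D pulse travels through a small periodic pattern. There the pattern is small because the background is near an instability threshold. In Eq. (1) the flat film is unstable for every $\epsilon>0$, and the bumps are kept small by resonant transfer of energy from a growing wave to two damped oblique waves. The reduction to resonant amplitudes is in the spirit of large-dispersion averaging [16], carried out here around a soliton of order-one height.

The theorem has definite limits. The cells are specially tuned and much longer than they are wide, and we give no numerical value for $\epsilon_N$. Each cell contains one bulge, so the V-shaped formations of Ref. [2] are not covered. We do not claim that the solutions are stable, or that they coincide with the chaotic states seen in the simulations.

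In conclusion, Eq. (1) supports permanent mutually penetrating motion as an exact solution. The observed scalings hold for these solutions as $\epsilon\to0$: the bulge height and both velocities are of order one, the velocities have opposite signs, and the bump height is of order $\epsilon$. The construction also determines the hexagonal form of the lattice and its amplitude, Eq. (4), for all but countably many limiting bump velocities between $-1$ and $-1/4$.

---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] K. Indireshkumar and A. L. Frenkel, *Mutually penetrating motion of self-organized 2D patterns of soliton-like structures*, arXiv preprint (1996); Phys. Rev. E **55**, 1174 (1997).

[3] J. Topper and T. Kawahara, J. Phys. Soc. Jpn. **44**, 663 (1978); A. L. Frenkel and K. Indireshkumar, Phys. Rev. E **60**, 4143 (1999).

[4] S. Toh, H. Iwasaki, and T. Kawahara, Phys. Rev. A **40**, 5472 (1989).

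[5] S. Saprykin, E. A. Demekhin, and S. Kalliadasis, Phys. Fluids **17**, 117105 and 117106 (2005).

[6] G. Akrivis, A. Kalogirou, D. T. Papageorgiou, and Y.-S. Smyrlis, IMA J. Numer. Anal. **36**, 317 (2016); R. J. Tomlin, A. Kalogirou, and D. T. Papageorgiou, Proc. R. Soc. A **474**, 20170687 (2018).

[7] F. C. Pinto, Discrete Contin. Dyn. Syst. **5**, 117 (1999); C. Evripidou and Y.-S. Smyrlis, arXiv:1801.03576.

[8] N. M. Ercolani, D. W. McLaughlin, and H. Roitner, J. Nonlinear Sci. **3**, 477 (1993); T. Ogawa, Hiroshima Math. J. **24**, 401 (1994).

[9] T. Ogawa, *2-D travelling patterns*, RIMS Kôkyûroku **1369**, 72 (in Japanese).

[10] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989); S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).

[11] T. Kawahara, Phys. Rev. Lett. **51**, 381 (1983).

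[12] P. Kurlberg and H. Ueberschär, *Superscars in the Šeba billiard*, arXiv:1409.6878.

[13] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I*, Theorem VI.14. If $K(\Omega)$ is an analytic family of compact operators on a connected open set and $1-K$ is invertible at one point, then it is invertible outside a discrete subset.

[14] S. Ya. Vyshkind and M. I. Rabinovich, Sov. Phys. JETP **44**, 292 (1976); J.-M. Wersinger, J. M. Finn, and E. Ott, Phys. Fluids **23**, 1142 (1980).

[15] B. Sandstede and A. Scheel, Proc. R. Soc. Edinburgh A **129**, 1263 (1999); see also T. Gallay, G. Schneider, and H. Uecker, arXiv:math/0306335.

[16] A. Kostianko, E. Titi, and S. Zelik, Nonlinearity **31**, R317 (2018).
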